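# Sharp bounds for Helly–Gallai numbers of quasialgebraic families of sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelnokov and Dol'nikov placed the Helly–Gallai number $HG(t,QA^d_m)$ between $\binom{d+m+t}{t}$ and $1+t+\dots+t^{d+m}$. We prove that it equals the lower bound once $d$ is large in terms of $m$ and $t$, and that it is asymptotic to the upper bound when $d$ and $m\ge1$ are fixed and $t\to\infty$. We also show that it grows exponentially in $m$ for every $t\ge2$.

## 1. The problem and the statements of the results

We study the largest possible size of a minimal family that cannot be pierced by $t$ points, when its members intersect like algebraic varieties.

**Definition 1.** A *$t$-transversal* of a family $F$ is a set of at most $t$ points meeting all members of $F$.

**Definition 2** ([1]). Put $F^0=F$, and let $F^{k+1}$ consist of the intersections of two distinct members of $F^k$. The class $QA^d_m$ of *quasialgebraic families of dimension $m$ and degree $d$* consists of those $F$ for which all members of $F^m$ have at most $d$ points.

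**Definition 3.** The *Helly–Gallai number* $HG(t,QA^d_m)$ is the least $k$ such that every $F\in QA^d_m$ without a $t$-transversal has a subfamily of at most $k$ members without one.

For $m=0$ this number is $\binom{d+t}{t}$, by the theorem of Bollobás [2]. The main result of [1] covers all $m$.

**Theorem of Chelnokov and Dol'nikov.**
$$\binom{d+m+t}{t}\le HG(t,QA^d_m)\le\sum_{i=0}^{d+m}t^i. \tag{1}$$

As $d\to\infty$ with $t\ge2$, the left side is polynomial and the right side is exponential. As $t\to\infty$, their ratio tends to $(d+m)!$.

Two special cases are sharpened in [1]:
$$HG(2,QA^d_1)\le\max\left(2d^2+3,\tbinom{d+3}2\right),\qquad HG(t,QA^1_1)\le\max\left(t^2-t+3,\tbinom{t+2}2\right).$$
The equality $HG(2,QA^d_1)=\binom{d+3}2$ is proved there for $d\le3$ and announced for $d\le7$.

Füredi, Gyárfás and Király [3] constructed families in $QA^1_1$ with $(1-o(1))t^2$ members, each of which is missed by a $t$-transversal of the others. These families consist of pairwise intersecting sets of size at most $t$. They therefore have $t$-transversals and do not themselves bound $HG$ from below. Related covering problems are studied in [4] and, algorithmically, in [5].

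We prove the following theorems.

**Theorem 1.** *For all $m\ge0$ and $t\ge1$ there is $d_0(m,t)$ such that*
$$HG(t,QA^d_m)=\binom{d+m+t}{t}\qquad\text{for all } d\ge d_0(m,t).$$

**Theorem 2.** *Fix $m\ge1$ and $d\ge0$ with $r=d+m\ge2$, and let $\kappa=\min(1/r,\,0.475)$. As $t\to\infty$,*
$$HG(t,QA^d_m)=t^{r}+O(t^{r-\kappa}).$$

**Theorem 3.** *If $t\ge2$, $m\ge44$ and $d\ge0$, then $HG(t,QA^d_m)\ge\lfloor t^{m/4}/2\rfloor$.*

**Remark.** A restriction on $d$ in Theorem 1 is necessary. By Theorem 2, $d_0(m,t)\to\infty$ with $t$ for every $m\ge1$. By Theorem 3, $d_0(m,t)$ grows at least exponentially in $m$ for every $t\ge2$. We give no explicit value of $d_0$, so we do not settle all $d$ even for $t=2$, $m=1$. We also leave open the exact exponential rate in $m$.

## 2. Definitions and notation

In Sections 2 and 3, $m$ and $t$ are fixed, and
$$r=d+m,\qquad n=r+t,\qquad K=1+t+\dots+t^m.$$
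Asymptotic notation refers to sequences with $r\to\infty$. Implied constants depend only on $m$, $t$ and any parameters shown as subscripts. We write $Y+v$ and $Y-v$ for adding and deleting a point, and $x^+=\max(x,0)$.

**Definition 4.** A sequence of sets $A_0,\dots,A_k$ is *descending* if
$$A_0\supsetneq A_0\cap A_1\supsetneq\dots\supsetneq A_0\cap\dots\cap A_k.$$

**Definition 5.** A *$k$-system* is a family $\mathcal B$ of $k$-subsets of a finite set, called *edges*, together with subsets $A_B$ ($B\in\mathcal B$) such that

- (S1) $A_B\cap B'=\emptyset$ if and only if $B=B'$;
- (S2) every descending sequence of $m+1$ sets $A_B$ has at most $d$ common points.

The *link* of a set $Y$ has the edges $B\setminus Y$, for $B\supseteq Y$, with the same sets $A_B$. It is a $(k-|Y|)$-system, and $\deg Y$ denotes its size.

**Proposition 1.** *$HG(t,QA^d_m)$ is at most the largest number of edges in a $t$-system.*

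*Proof.* Let $A_0,\dots,A_m\in F\in QA^d_m$ be descending, and put $I_k=A_0\cap\dots\cap A_k$, with $I_{-1}$ the ground set. By induction on $k$, we have $I_{k-1}\cap A_j\in F^k$ for all $j\ge k$. Indeed, for $j>k$ the members $I_k$ and $I_{k-1}\cap A_j$ of $F^k$ are distinct, since $A_j\not\supseteq I_k$. Thus $|I_m|\le d$. In particular, descending sequences have bounded length, so every intersection of members of $F$ is a finite intersection.

Suppose all finite subfamilies of $F$ have $t$-transversals. By compactness, $F$ splits into $t$ classes in each of which any finitely many sets have a common point. Then $F$ has a $t$-transversal.

Hence, if $F$ has no $t$-transversal, it has a minimal finite subfamily $F'$ with none. For $A\in F'$ take a $t$-transversal $B$ of $F'\setminus\{A\}$, padded with new points to size $t$. It misses $A$. Let $A_B$ be the trace of $A$ on the union of all these sets $B$. A descending sequence of traces comes from a descending sequence in $F$, so this is a $t$-system with $|F'|$ edges. ∎

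## 3. Proof of Theorem 1

We first show that a $t$-system with about $\binom nt$ edges is almost a complete hypergraph. We then count the edges of such a system exactly. The first lemma uses the branching argument of [1].

**Lemma 1.** *In a $k$-system with $k\le t$, any $K$ sets $A_B$ have at most $d$ common points.*

*Proof.* We show by induction on $j$ that any $1+t+\dots+t^j$ of the sets include a descending sequence of $j+1$ terms. The case $j=0$ is trivial. For $j\ge1$ pick one of the sets, $A_B$. Some point of $B$ lies in at least $1+t+\dots+t^{j-1}$ of the others. Take a descending sequence of $j$ terms among these and append $A_B$. Now take $j=m$ and use (S2). ∎

**Lemma 2.** *Let $\mathcal B$ be a finite family of $k$-sets, $k\le t$, with sets $A_B$ satisfying (S1), any $K$ of which have at most $\rho$ common points.*

(a) *If $0<\gamma\le1$, $\mathcal S\subseteq\mathcal B$ and $|\mathcal S|\ge2K/\gamma$, then at most $(2/\gamma)^K\rho$ points lie in $\gamma|\mathcal S|$ or more of the sets $A_B$, $B\in\mathcal S$.*

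(b) $|\mathcal B|=O((\rho+1)^k)$.

*Proof.* A point as in (a) is common to a random $K$-subfamily of these sets with probability at least $(\gamma/2)^K$. This gives (a).

For (b) use induction on $k$, the case $k=0$ being trivial. We may assume $|\mathcal B|\ge4tK$. Each edge contains a point lying in at least $(|\mathcal B|-1)/t\ge|\mathcal B|/(2t)$ sets $A_B$. By (a) there are $O(\rho)$ such points. By induction each lies in $O((\rho+1)^{k-1})$ edges. ∎

Consequently, in every $k$-system with $k\le t$,
$$\deg Y=O(r^{k-|Y|}).\tag{2}$$

For a $(t-1)$-set $Y$ in a $t$-system put
$$L(Y)=\{v:Y+v\in\mathcal B\},\qquad s(Y)=r+1-|L(Y)|.$$

**Lemma 3.** *If $v\in L(Y)$, then $A_{Y+v}\supseteq L(Y)-v$. For distinct $v_0,\dots,v_m\in L(Y)$, the sets $A_{Y+v_i}$ have at most $d$ common points, and at most $s(Y)$ of these lie outside $L(Y)$. Also $s(Y)\ge0$.*

*Proof.* The inclusion follows from (S1). It shows that the sets $A_{Y+v_i}$ form a descending sequence and have $|L(Y)|-m-1$ common points in $L(Y)$. Now apply (S2). If $|L(Y)|\le m$, then $s(Y)\ge0$ trivially. ∎

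The next statement is in the spirit of the container method [6]. Its proof is an energy increment, as for regularity lemmas.

**Lemma 4.** *Let $0<\varepsilon<1$, $1\le k\le t$, and let $r$ be large. Every $k$-system $\mathcal B$ admits a list of $O_\varepsilon(1)$ sets, each disjoint from at most $\varepsilon r^k$ edges, such that for all but $\varepsilon|\mathcal B|$ edges $B$ some listed set $X$ satisfies $|X\setminus A_B|\le\varepsilon r$.*

*Proof.* Say that $X$ *serves* $B$ if $X$ is disjoint from at most $\varepsilon r^k$ edges of $\mathcal B$ and $|X\setminus A_B|\le\varepsilon r$. It suffices to find, for any nonempty $\mathcal S\subseteq\mathcal B$, a set serving a proportion $\Omega_\varepsilon(1)$ of $\mathcal S$. We can then repeat with the edges not yet served.

Put $\beta=\varepsilon4^{-K}/2$ and $\gamma=(\beta/2)^t/(2t)$. If $|\mathcal S|<2K/\gamma$, take $X=A_B$ for any $B\in\mathcal S$. Otherwise let $A=A_B$ for a uniformly random $B\in\mathcal S$, and put
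$$p_z=\Pr(z\in A),\qquad \phi(p)=((p-\gamma)^+)^2,\qquad \Phi(\mathcal S)=\sum_z\phi(p_z).$$
By Lemma 2, $O_\varepsilon(r)$ points have $p_z\ge\gamma$, so $\Phi(\mathcal S)=O_\varepsilon(r)$.

The set $X=\{z:p_z>1-\beta\}$ has at most $4^Kr$ points, so $\mathbb E|X\setminus A|\le\varepsilon r/2$. Thus $X$ serves half of $\mathcal S$, unless it is disjoint from more than $\varepsilon r^k$ edges. Assume the latter.

For an edge $E$ disjoint from $X$, let $T=\{z\in E:p_z\ge\gamma\}$. By (S1),
$$\Pr(A\cap T=\emptyset)\le1/|\mathcal S|+t\gamma<(\beta/2)^t.$$
Adding the points of $T$ one at a time, we find $Z\subset T$ and $z\in T\setminus Z$ with
$$\Pr(A\cap Z=\emptyset)\ge(\beta/2)^t,\qquad \Pr(z\notin A\mid A\cap Z=\emptyset)<\beta/2.$$
There are $O_\varepsilon(r^j)$ possible sets $Z$ of size $j$. By (2), each pair $(Z,z)$ arises from $O(r^{k-j-1})$ edges. So one set $Z$ occurs with $\Omega_\varepsilon(r)$ points $z$, and these points have $\gamma\le p_z\le1-\beta$.

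Split $\mathcal S$ into $\mathcal S_1$, where $A\cap Z=\emptyset$, and the rest $\mathcal S_2$. Their proportions satisfy $\pi_1\ge(\beta/2)^t$ and $\pi_2\ge\beta/2$, the latter because $\beta\le\Pr(z\notin A)\le\beta/2+\pi_2$.

The function $\phi$ is convex, and quadratic on $[\gamma,1]$. Passing to $\mathcal S_1$ raises $p_z$ by at least $\beta/2$ at each of our points $z$. At each of them Jensen's inequality therefore has a gap of at least $\pi_1(\beta/2)^2$. Hence
$$\pi_1\Phi(\mathcal S_1)+\pi_2\Phi(\mathcal S_2)\ge\Phi(\mathcal S)+\Omega_\varepsilon(r).$$
Replace $\mathcal S$ by the part with the larger $\Phi$ and start again. This can happen only $O_\varepsilon(1)$ times, and each time a proportion $\Omega_\varepsilon(1)$ is kept. ∎

We need a version of Bollobás's inequality in which each edge has $t$ partner sets. The proof uses the exterior algebra method of Lovász [7].

**Lemma 5.** *Let $\mathcal E$ be a finite family of $t$-sets, and let $W_v(B)$, for $v\in B\in\mathcal E$, be sets of size at most $a$. Suppose that for all distinct $B,B'\in\mathcal E$ some point of $B'\setminus B$ lies in $W_v(B)$ for every $v\in B\setminus B'$. If $|X|\le a$ and $X$ meets all members of $\mathcal E$, then*
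$$|\mathcal E|\le\binom{a+t}t-\binom{a+t-|X|}t.$$

*Proof.* Assign to the points $x$ vectors $u_x\in\mathbb R^{a+t}$ in general position, and put $u_B=\bigwedge_{x\in B}u_x$. Fix $B$. For $v\in B$ choose a linear functional $f_v$ with $f_v(u_v)=1$ and $f_v(u_x)=0$ for all $x\in(W_v(B)\cup B)-v$.

Consider the matrix $(f_v(u_x))_{v\in B,\,x\in B'}$. For $B'=B$ it is the identity. For $B'\ne B$, the columns indexed by $B\cap B'$ and by the point in the hypothesis are supported on only $|B\cap B'|$ rows, so the matrix is singular. Its determinant is a linear function of $u_{B'}$. Therefore the $u_B$ are linearly independent.

They all lie in the kernel of the surjection $\bigwedge^t\mathbb R^{a+t}\to\bigwedge^t(\mathbb R^{a+t}/\langle u_x:x\in X\rangle)$, which has the stated dimension. ∎

**Lemma 6.** *Consider $t$-systems with $|\mathcal B|\ge(1-o(1))r^t/t!$. All but $o(r^t)$ edges $B$, called good, admit sets $W(B)$ with the following properties, uniformly in $B$:*

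(a) $|W(B)|=(1+o(1))r$;

(b) *for $1\le j\le t$, only $o(r^j)$ edges $B'$ with $|B'\setminus B|=j$ have $B'\setminus B$ disjoint from $W(B)$.*

*Proof.* Fix $\varepsilon>0$. Call a set $Y$ with $|Y|<t$ *heavy* if $\deg Y>\varepsilon r^{t-|Y|}$. Apply Lemma 4 to the link of each heavy set, and discard the exceptional edges. There are at most $2^t\varepsilon|\mathcal B|$ of them.

For a remaining edge $B$ and a heavy $Y\subsetneq B$, choose $X_Y(B)$ from the list of $Y$ with $|X_Y(B)\setminus A_B|\le\varepsilon r$. For the other $Y\subsetneq B$ put $X_Y(B)=\emptyset$. In both cases
$$X_Y(B)\text{ meets }B'\setminus Y\text{ for all but at most }\varepsilon r^{t-|Y|}\text{ edges }B'\supseteq Y.\tag{3}$$
Define
$$W_v(B)=\bigcup_{Y\subseteq B-v}X_Y(B),\qquad W(B)=\bigcup_{v\in B}W_v(B).$$

The *type* of $(B,v)$ is the function $Y\mapsto X_Y(B)$ on the heavy subsets of $B-v$. It determines $W_v(B)$. By (2), any set $T$ lies in $O_\varepsilon(r^i)$ heavy sets of size $|T|+i$. Adding heavy sets one at a time, we see that only $O_\varepsilon(r^{t-1})$ sets of size less than $t$ are unions of heavy sets. So there are $O_\varepsilon(r^{t-1})$ types.

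Discard the $O_\varepsilon(r^{t-1})$ edges having a type that occurs for fewer than $K$ edges. For any other $B$, there are $K$ sets $A_{B'}$ each containing all but $2^t\varepsilon r$ points of $W_v(B)$. Lemma 1 gives
$$|W_v(B)|\le(1+K2^t\varepsilon)r.\tag{4}$$

Now let $\varepsilon\to0$ so slowly that only $o(r^t)$ edges are discarded, and call the others good. Then (3) gives (b). Every $W_v(B)$ contains $X_\emptyset(B)$. So (a) follows from (4) once we show that $|X_\emptyset(B)|\ge(1-o(1))r$ for all good $B$.

Suppose instead that, along a subsequence, one such set $X$ has $|X|\le(1-c)r$, where $c>0$ is fixed. Let $R\to\infty$ with $R\le r$ and $\varepsilon R^t\to0$, and put $a=\lceil R+R^{2/3}\rceil$. Form a random set $S$ by keeping each point independently with probability $R/r$. Let $\mathcal E$ consist of the good edges $B\subseteq S$ that meet $X$ and for which the following hold:

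- $|X\cap S|\le(1-c/2)R$, and $|W_v(B)\cap S|\le a$ for all $v\in B$;
- $X_{B\cap B'}(B)$ meets $B'\setminus B$ for every other edge $B'\subseteq S$.

Given $B\subseteq S$, the first condition fails with probability $o(1)$, by (4) and Chebyshev's inequality. The second fails with probability at most $2^t\varepsilon R^t$, by (3). Since $X$ meets all but $o(r^t)$ edges, $\mathbb E|\mathcal E|\ge(1-o(1))R^t/t!$.

On the other hand, $X_{B\cap B'}(B)\subseteq W_v(B)$ for every $v\in B\setminus B'$. So Lemma 5 applies to any nonempty $\mathcal E$, with the sets $W_v(B)\cap S$ and $X\cap S$. It gives $|\mathcal E|\le(1-(c/2)^t+o(1))R^t/t!$, a contradiction. ∎

**Definition 6.** For a sequence of $t$-systems, a *core* is a sequence of sets $X$ with
$$|X|\le n,\qquad |X|=(1-o(1))r,\qquad |X\setminus A_B|=o(r)\ \text{ uniformly in }B.$$

**Lemma 7.** *A sequence of $t$-systems with $|\mathcal B|\ge(1-o(1))r^t/t!$ has a core.*

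*Proof.* We examine near equality in the well-known random order proof of Bollobás's theorem. Give the points independent uniform times in $[0,r]$. Order the edges linearly by putting $B'<B$ when the latest point of $B\triangle B'$ is in $B$. Let $G_B$ be the event that $B$ is the least edge. For good $B$, let $E_B$ be the event that all of $B$ precedes all of $W(B)\setminus B$. Then $\Pr(E_B)=(1+o(1))t!/r^t$.

If $E_B$ holds and $B'<B$, then $B'\setminus B$ is disjoint from $W(B)$, and all of $B\cup B'$ precedes $W(B)\setminus B$. For $|B'\setminus B|=j$ there are $o(r^j)$ candidates $B'$, each with probability $O(r^{-t-j})$. So $\Pr(E_B\setminus G_B)=o(r^{-t})$, and the probabilities $\Pr(E_B\cap G_B)$ have sum at least $1-o(1)$. The events $G_B$ are disjoint, whence
$$\sum_{B\text{ good}}\Pr(G_B\setminus E_B)=o(1).\tag{5}$$

Fix a good $B$ and $v\in B$. Put $Y=B-v$ and $Q(B,v)=W(B)\setminus(B\cup L(Y))$. Let $\sigma>0$ be a small constant, and call a point *early* if its time is at most $\sigma$. For $x\in Q(B,v)$ let $J_x$ be the event that

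- the points of $B+x$ are early, with $Y$ first, then $x$, then $v$;
- no other point of $W(B)$ is early, and every edge consisting of early points lies in $B+x$.

The first condition has probability $(\sigma/r)^{t+1}/(t(t+1))$. Given the first, the second fails with probability $O(\sigma)$, by (2). Choose $\sigma$ so that this is at most $1/2$.

The events $J_x$ are disjoint, and each excludes $E_B$. Each also implies $G_B$. Indeed, an edge $B'<B$ would consist of early points and so lie in $B+x$. It would then equal $Y+x$, which is not an edge. Hence (5) gives $\sum_{B,v}|Q(B,v)|=o(r^{t+1})$. Since $|L(Y)|\le r+1$, all but $o(r^t)$ edges $B$ are good and satisfy, uniformly,
$$|W(B)\triangle L(B-v)|=o(r)\qquad\text{for all }v\in B.\tag{6}$$
Call these edges *typical*.

Let $B^0$ be a uniformly random ordered edge. For $i=1,\dots,t$, delete the $i$-th entry of $B^{i-1}$, leaving a set $Y_i$, and put a uniformly random point of $L(Y_i)$ in its place to get $B^i$. Each $B^i$ is uniformly distributed, so with probability $1-o(1)$ all of them are typical.

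As long as $B^0,\dots,B^{i-1}$ are typical, repeated use of (6) gives $|L(Y_i)\triangle W(B^0)|=o(r)$. Therefore the $t$ new entries can be coupled with independent uniform points of $W(B^0)$ so that they all agree with probability $1-o(1)$. The new entries form the edge $B^t$. So for some typical $B^0$, all but $o(r^t)$ of the $t$-subsets of $X=W(B^0)$ are edges.

By (S1), each set $X\setminus A_B$ contains at most one edge, so it has $o(r)$ points. Finally, trim $X$ to $n$ points if it is larger. ∎

**Lemma 8.** *Let $X$ be a core. Uniformly over all sets $Y$ with $|Y|<t$, only $o(r^{t-|Y|})$ edges $B\supseteq Y$ have $B\setminus Y$ disjoint from $X$. In particular, all but $o(r^t)$ edges lie in $X$.*

*Proof.* For these edges, the pairs $(B\setminus Y,\,A_B\setminus X)$ satisfy (S1). Any $K$ sets $A_B$ share $(1-o(1))r$ points of $X$, and hence only $o(r)$ other points, by Lemma 1. Apply Lemma 2(b). For the last claim, sum over $Y\subseteq X$. ∎

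We now compare $\mathcal B$ with the family of all $t$-subsets of an $n$-set containing $X$. For $Y\subseteq X$ with $|Y|\le t$, put
$$\delta_X(Y)=|\{B\in\mathcal B:B\cap X=Y\}|-\binom{n-|X|}{t-|Y|},\qquad D_X=\sum_Y|\delta_X(Y)|.$$
Let $M_X$ be the number of $t$-subsets of $X$ that are not edges. Then
$$M_X\le D_X,\qquad \sum_Y\delta_X(Y)=|\mathcal B|-\binom nt.\tag{7}$$

We use the Loomis–Whitney inequality [8] in the following form. If $t\ge2$ and $\mathcal L$ is a family of $(t-1)$-sets, then the number of $t$-sets all of whose $(t-1)$-subsets lie in $\mathcal L$ is at most
$$\big((t-1)!\,|\mathcal L|\big)^{t/(t-1)}/t!.\tag{8}$$

**Lemma 9.** *Let $t\ge2$. For every sequence of $t$-systems with a core $X$:*

(a) *$|\mathcal B|\le\binom nt$ for large $r$;*

(b) $\delta_X(\emptyset)\le o(1)D_X$.

*Proof.* We use induction on $t$; for $t=2$ the induction hypothesis will not be needed. Passing to subsequences, we may assume that $M_X=\Omega(r^t)$ or $M_X=o(r^t)$. In the first case both claims follow from Lemma 8 and (7). Assume the second.

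Fix a small $\theta>0$. Call a point $z$ *rich* if $z\in L(Y)$ for a proportion at least $1-\theta$ of the $(t-1)$-sets $Y\subseteq X$. The number $h$ of points of $X$ that are not rich satisfies
$$h=O_\theta(M_X/r^{t-1})=o(r).\tag{9}$$
Let $U$ consist of the rich points of $X$ and as many other rich points as possible subject to $|U|\le n$. Then $|U\triangle X|=o(r)$, so $U$ is a core and $M_U=o(r^t)$.

Let $\lambda(z)$ be the proportion of $(t-1)$-sets $Y\subseteq U$ with $z\in L(Y)$. For large $r$ we have $\lambda(z)\ge1-2\theta$ if $z$ is rich, and $\lambda(z)\le1-\theta/2$ otherwise. We shall prove that
$$\sum_Y\delta_U(Y)^+\le\big(O(\theta^{1/(t-1)})+o(1)\big)D_U.\tag{10}$$
Sets $Y$ of size $t$ contribute nothing. We treat the others in three groups.

*Sets with $1\le|Y|\le t-2$.* The link of $Y$ has the core $U\setminus Y$, and its deviations are the numbers $\delta_U(Y')$ with $Y'\supseteq Y$. By induction,
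$$\delta_U(Y)^+\le o(1)\sum_{Y'\supseteq Y}|\delta_U(Y')|.$$
This holds uniformly, since we may choose the worst $Y$ for each $r$. These sets contribute $o(1)D_U$ in total.

*Sets with $|Y|=t-1$.* Only $O(M_U/r)$ of them have $|L(Y)\cap U|<r/2$, and by Lemma 8 each of those contributes $o(r)$.

Let $Y$ be one of the others. For an edge $B\subseteq U$ put $e(B)=|U\setminus(A_B\cup B)|$. Choose distinct $v_0,\dots,v_m\in L(Y)\cap U$ with the smallest values $e(Y+v_i)$. Counting the common points of the sets $A_{Y+v_i}$ and using Lemma 3, we get
$$|L(Y)\setminus U|+|U|-t-m-\sum_ie(Y+v_i)\le d.$$
Thus
$$\delta_U(Y)\le\sum_ie(Y+v_i)\le\frac{2(m+1)}r\sum_{v\in L(Y)\cap U}e(Y+v).$$
So these sets contribute $O(1/r)\sum_{B\subseteq U}e(B)$.

For $z\in U$, let $\mathcal M_z$ be the family of $(t-1)$-sets $Y'\subseteq U-z$ with $z\notin L(Y')$. Since $z$ is rich, $|\mathcal M_z|=O(\theta r^{t-1})$. Also $\sum_z|\mathcal M_z|=tM_U$. If $z$ is counted by $e(B)$, then by Lemma 3 all $(t-1)$-subsets of $B$ lie in $\mathcal M_z$. By (8),
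$$\sum_{B\subseteq U}e(B)=O\Big(\sum_z|\mathcal M_z|^{t/(t-1)}\Big)=O(\theta^{1/(t-1)}rM_U).$$
As $M_U\le D_U$, this group obeys the bound (10).

*The set $Y=\emptyset$.* Let $Z$ be the set of points outside $U$ that lie in at least $(|\mathcal B|-1)/t$ sets $A_B$. Every edge disjoint from $U$ meets $Z$, so Lemma 8 gives $\delta_U(\emptyset)\le|Z|\cdot o(r^{t-1})$. It suffices to show that
$$|Z|\,r^{t-1}=O_\theta(D_U).\tag{11}$$
In proving this, $Y$ ranges over the $(t-1)$-subsets of $U$.

If $Z$ has a rich point, then $|U|=n$, so $\delta_U(Y)=|L(Y)\setminus U|$. Each rich point of $Z$ then contributes $\Omega(r^{t-1})$ to $D_U$, as (11) requires.

Let $z\in Z$ not be rich, and put $\mu=\max(1/t,\lambda(z))$. Then $1/t\le\mu\le1-\theta/2$. Among the $t$-subsets of $U$, a proportion at least $\mu-o(1)$ are edges $B$ with $z\in A_B$. Here the bound $1/t$ comes from the definition of $Z$ and Lemma 8, and the bound $\lambda(z)$ from Lemma 3; both use $M_U=o(r^t)$.

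By (8), a proportion at most $\mu^{t/(t-1)}+o(1)$ of the $t$-sets $B\subseteq U$ have $z\in L(B-v)$ for all $v\in B$. Hence there are $\Omega_\theta(r^t)$ pairs $(Y,v)$ with
$$v\in L(Y)\cap U,\qquad z\in A_{Y+v}\setminus L(Y).$$
By convexity, there are $\Omega_\theta(r^{t+m})$ choices of $Y$ and of $m+1$ distinct points $v$ all having this property. By Lemma 3, one such choice occurs for at most $s(Y)$ points $z$. So the number of points of $Z$ that are not rich is $O_\theta(r^{1-t}\sum_Ys(Y))$. Finally, the definitions give
$$s(Y)=-\delta_U(Y)-\sum_{v\in U\setminus Y}\delta_U(Y+v),$$
so $\sum_Ys(Y)\le tD_U$. This proves (11), and with it (10).

Given $0<\varepsilon\le1/4$, choose $\theta$ so that $\sum_Y\delta_U(Y)^+\le\varepsilon D_U$ for large $r$. By (7),
$$\binom nt-|\mathcal B|=D_U-2\sum_Y\delta_U(Y)^+\ge D_U/2.$$
This proves (a). Together with (7) for $X$, it also gives $D_U\le2D_X$.

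Put $w=n-|X|$. An edge disjoint from $X$ meets $U$ in a subset of $U\setminus X$. Summing over these subsets, and using $n-|U|+|U\setminus X|=w+h$, we obtain
$$\delta_X(\emptyset)\le\binom{w+h}t-\binom wt+\varepsilon D_U\le h(w+h)^{t-1}+2\varepsilon D_X.$$
Since $w+h=o(r)$, (9) shows that the first term on the right is $o(1)M_X$. As $\varepsilon$ is arbitrary, (b) follows. ∎

*Proof of Theorem 1.* The lower bound, and the case $t=1$, are contained in (1). Suppose $t\ge2$ and the upper bound fails for arbitrarily large $d$. Proposition 1 gives a sequence of $t$-systems with more than $\binom nt$ edges. By Lemma 7 it has a core, contrary to Lemma 9(a). ∎

## 4. Proof of Theorem 2

Two distinct sets of size at most $k$ share at most $k-1$ points. Hence $QA^{r-1}_1\subseteq QA^d_m$, and by (1) it suffices to prove the lower bound for $QA^{r-1}_1$.

As in [3], most points of a transversal will pierce everything outside a small class of sets, and the remaining few will work inside that class. To ensure that the whole family has no $t$-transversal, we use the following result.

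**Blokhuis's Theorem** ([9]). *Let $p$ be an odd prime. A subset of the projective plane over $\mathbb F_p$ that meets every line and has fewer than $3(p+1)/2$ points contains a line.*

By [10], the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. So for large $t$ we can write $t=p+s$ with $p$ prime and
$$2rt^{1-1/r}\le s=O(t^{1-\kappa}).$$
In particular $s<p/2$.

Let $P$ be the space of polynomials of degree less than $r$ over $\mathbb F_p$. We call $\{a\}\times\mathbb F_p$ *column $a$*. For $0\le i\le r$ put $y_i(f)=(-1)^i\binom ri f(i)$. Then $y_1,\dots,y_r$ are coordinates on $P$, and $y_0+\dots+y_r=0$.

**Definition 7.** The *simplex* with base $u\in\mathbb F_p^r$ consists of the $f\in P$ with $y_i(f)=u_i+k_i$ for $1\le i\le r$, where $k_0,\dots,k_r$ are nonnegative integers with sum $s$.

The next lemma is the classical Lagrange interpolation on the lattice points of a simplex.

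**Lemma 10.** *Let $H$ be a simplex. For every $f\in H$, the graphs of the polynomials in $H-f$ have an $s$-transversal within columns $0,\dots,r$. The graphs of all polynomials in $H$ have no $s$-transversal.*

*Proof.* On $H$ we have $y_0=k_0-s-\sum u_i$. So for $g\in H$ and $0\le i\le r$, the values $g(i)$ and $k_i(g)$ determine each other. In column $i$ take the points corresponding to $k_i=0,\dots,k_i(f)-1$. These $s$ points avoid the graph of $f$. They meet the graph of every other $g\in H$, because $k_i(g)<k_i(f)$ for some $i$.

A set $T$ of at most $s$ points defines a nonzero polynomial $\prod_{(a,b)\in T}(g(a)-b)$ of degree at most $s$ in the coordinates of $g\in P$. By the first part, every function on $H$ is the restriction of a polynomial of degree at most $s$. The space of such polynomials has dimension $\binom{s+r}r=|H|$, so restriction to $H$ is injective. Thus the product cannot vanish on all of $H$. ∎

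Put $\ell=\lfloor s/r\rfloor$. A simplex with base $u$ contains the box $u+\{0,\dots,\ell\}^r$. So $P$ can be covered by $\lceil p/\ell\rceil^r$ simplices, and for large $t$ this number is at most $p-r-1$.

Let $H_0$ be the simplex with base $0$, and let $H_1,\dots,H_q$ be the simplices of the cover that are disjoint from $H_0$. In a simplex meeting $H_0$, all coordinates lie in $[-s,2s]$ modulo $p$. Therefore
$$|H_1\cup\dots\cup H_q|\ge p^r-(3s+1)^r=t^r-O(t^{r-\kappa}).\tag{12}$$

Assign a simplex $H(a)$ to each $a\in\mathbb F_p$: put $H(r+j)=H_j$ for $1\le j\le q$, and $H(a)=H_0$ for all other $a$. Define
$$A_f=\{(a,f(a)):a\in\mathbb F_p,\ f\notin H(a)\},\qquad F=\{A_f:f\in P\}.$$
Distinct polynomials in $P$ agree at no more than $r-1$ places, so $F\in QA^{r-1}_1$.

**Lemma 11.** *The family $F$ has no $t$-transversal.*

*Proof.* A $t$-transversal $T\subseteq\mathbb F_p^2$ meets every nonvertical line, since $r\ge2$. Add to $T$ the point at infinity of the columns. The resulting set meets every projective line and has at most $p+s+1<3(p+1)/2$ points. By Blokhuis's Theorem it contains a line. That line must pass through the added point, so $T$ contains a whole column $a$.

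This column misses $A_f$ for all $f\in H(a)$. Hence the other points of $T$ form an $s$-transversal of the graphs of $H(a)$, contrary to Lemma 10. ∎

*Proof of Theorem 2.* Let $f\in H_j$ with $j\ge1$. Column $r+j$ meets $A_g$ for every $g\notin H_j$. For $g\in H_j$ we have $g\notin H_0$, so $A_g$ retains its points in columns $0,\dots,r$. By Lemma 10, a further $s$ points meet $A_g$ for all $g\in H_j-f$.

Thus $t$ points meet $A_g$ for all $g\ne f$. By Lemma 11 they miss $A_f$. So $A_f$ differs from all other $A_g$, and it belongs to every subfamily of $F$ that has no $t$-transversal. The theorem follows from (12). ∎

## 5. Proof of Theorem 3

**Lemma 12.** *Every member of $F^k$ is contained in the intersection of a descending sequence $A_0,\dots,A_k\in F$.*

*Proof.* Use induction on $k$, the case $k=0$ being trivial. Write the member as $C'\cap C''$ with $C',C''\in F^{k-1}$ and $C'\not\subseteq C''$. Since $C''$ is an intersection of members of $F$, some $A_k\in F$ contains $C''$ but not $C'$. Append $A_k$ to the sequence for $C'$. ∎

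*Proof of Theorem 3.* We use a first moment argument like Erdős's lower bound for Ramsey numbers. Let $N=\lfloor t^{m/4}/2\rfloor$, so that $N\ge t^{10}$. Choose $\chi(i,j)\in\{1,\dots,t\}$ independently and uniformly, and put
$$A_i=\{(j,\chi(i,j)):1\le j\le N,\ j\ne i\},\qquad F=\{A_1,\dots,A_N\}.$$
The column $\{j\}\times\{1,\dots,t\}$ meets all these sets except $A_j$. So the sets are distinct, and every proper subfamily has a $t$-transversal.

Any $t$-set other than a column has $n_j\le t-1$ points in each column $j$. Concavity of the logarithm gives $1-n_j/t\ge t^{-n_j/(t-1)}$. So the set misses each $A_i$ with probability at least $t^{-2}$, independently over $i$. Hence $F$ has a $t$-transversal with probability at most $(Nt)^te^{-N/t^2}<1/2$.

Suppose $F^m$ has a nonempty member. By Lemma 12 there are distinct indices $i_0,\dots,i_m$ and distinct points $z_0,\dots,z_m$ with $z_k\in A_{i_0}\cap\dots\cap A_{i_k}$ for every $k$. The probability of this is at most
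$$(N^2t)^{m+1}\,t^{-(m+1)(m+2)/2}=(N^2t^{-m/2})^{m+1}<1/2.$$
So for some $\chi$ the family $F$ lies in $QA^0_m\subseteq QA^d_m$ and has no $t$-transversal. Thus $HG(t,QA^d_m)\ge N$. ∎
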